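\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\title{Sharp dimensionless weighted estimates for the Riesz vector: Muckenhoupt weights and negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Riesz vector on $\R^n$ has norm at most $C_p[w]_{A_p}^{\max\{1,1/(p-1)\}}$ on $L^p(w)$, where $[w]_{A_p}$ is the classical Muckenhoupt characteristic over balls and $C_p$ depends on $p$ alone. We prove the same bound for the Bakry Riesz vector on every complete weighted manifold whose Bakry-Emery curvature is bounded below, in terms of either the heat or the Poisson flow characteristic. The exponent is optimal. Earlier dimensionless bounds required the Poisson characteristic and non-negative curvature. The proof uses sparse domination along a Markov chain and an estimate for the mass that a Muckenhoupt weight can put on a spherical cap.
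\end{abstract}

\section{Introduction}

\subsection{A short summary}

Domelevo, Petermichl and \v Skreb \cite{DPS} proved a weighted $L^p$ estimate for the Bakry Riesz vector that is free of the dimension and has the optimal power of the characteristic. Their theorem has two restrictions. The curvature must be non-negative, and the weight is measured by Poisson averages, which excludes some Muckenhoupt weights already in $\R^2$. We remove both.

\begin{itemize}
\item In $\R^n$, the dimensionless estimate holds with the classical $A_p$ characteristic, for all $1<p<\infty$ and with the optimal exponent. In particular, the constant in the $A_2$ theorem for the Riesz vector is independent of $n$.
\item On manifolds, it holds under any lower bound on the curvature. The Poisson characteristic may be replaced by the heat characteristic, or by a time-averaged heat characteristic that the Poisson one dominates.
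\end{itemize}

\subsection{Detailed introduction}

Stein \cite{St} showed that the $L^p$ norm of $\vec R=\nabla(-\Delta)^{-1/2}$ on $\R^n$ is bounded independently of $n$. Bakry \cite{Ba} extended this to weighted manifolds with curvature bounded below; see \cite{Li,CD,BO} for the growth in $p$. Dimensionless weak type $(1,1)$ bounds were recently obtained in \cite{OSS} for $\R^n$ and in \cite{CJLL} for complete manifolds. These results are unweighted.

The optimal power of $[w]_{A_p}$ for the Riesz transforms is due to Petermichl \cite{Pe}, and for general Calder\'on-Zygmund operators to Hyt\"onen \cite{Hy}, with constants that depend on $n$. Domelevo, Petermichl and Wittwer \cite{DPW} removed that dependence by passing to the Poisson characteristic. Their bound was carried to manifolds of non-negative curvature by Dahmani \cite{Da} for $p=2$, and in \cite{DPS} for all $p$. The heat characteristic was used for second order Riesz transforms in \cite{PV}, for the $H^\infty$ calculus in \cite{DKP}, and for dimensionless integral estimates of weights in \cite{SZ}. We know of no earlier dimensionless bound for $\vec R$ in terms of the heat or the classical characteristic.

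The Poisson kernel enters those proofs because $\vec R$ is the projection of a martingale transform of Brownian motion in a half space. We use instead a Markov chain whose steps shrink geometrically. Each step is a short heat flow followed by a jump. The heat flow provides the cancellation, and the jump is chosen to suit the characteristic. In $\R^n$ it is essentially uniform on a ball.

This causes two losses. A gradient is not bounded by an $L^1$ average, and the averages along the chain are not exactly ball averages. We show that both losses are small powers of a quantity $\upsilon$, which measures how far the weight is from being locally extremal. A mixed $A_p$--$A_\infty$ estimate gains a larger power of $\upsilon$, so nothing is lost in the end.

The stopping procedure descends from \cite{Le,La,DPS}. The mixed estimate is a martingale version of those in \cite{HP,HL}. The gradient bound in Section \ref{S:euclid} is an analogue for ball averages of Hamilton's estimate \cite{Ha} for bounded solutions of the heat equation.

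\section{Bakry Riesz transforms on manifolds}

Let $M$ be a complete connected Riemannian manifold without boundary, let $\varphi$ be smooth, and let $d\mu=e^{-\varphi}d\mathrm{vol}$. The measure may be infinite. We assume
\[
\Ric_\varphi=\Ric+\nabla^2\varphi\ge -a,\qquad a\ge0 .
\]
Put $\Delta_\varphi=\Delta-\nabla\varphi\cdot\nabla$ and $H_t=e^{t\Delta_\varphi}$. The letter $\cL$ denotes $a-\Delta_\varphi$ on functions and $a+dd^*+d^*d$ on $1$-forms, with adjoints taken in $L^2(\mu)$. Let $H^a_t=e^{-t\cL}$. The Bakry Riesz vector is $\vec R^a=d\cL^{-1/2}$, defined as zero on the kernel of $\cL$. All functions and forms are real.

We fix $1<p<\infty$ and write
\[
p^*=\max\{p,p'\},\qquad \bar p=\max\Big\{1,\frac1{p-1}\Big\},\qquad \theta=\frac1{4p^*}.
\]
Unless stated otherwise, $c$ and $C$ are positive constants depending on $p$ only. When a point $x$ is fixed, $\|\phi\|_{q,t}=(H_t|\phi|^q(x))^{1/q}$.

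We use three known facts.

\begin{itemize}
\item[(F1)] One has $H_t1=1$, the differential commutes with bounded functions of $\cL$, and $|H^a_t\omega|\le H_t|\omega|$ for functions and for $1$-forms \cite{Ba,CD}.
\item[(F2)] If $at\le2$, then $t|dH_t\phi|^2\le C\big(H_t\phi^2-(H_t\phi)^2\big)$ \cite[Section 4.7]{BGL}.
\item[(F3)] Let $1<s<2$ and $q>0$. There is $\varepsilon\in(0,\frac12)$, depending only on $s$ in the first inequality and only on $q$ in the second, such that for $at\le2$, $\tau\le\varepsilon t$ and $\phi\ge0$,
\[
\|H_{t-\tau}\phi\|_{2,\tau}\le\|\phi\|_{s,t},\qquad
\|H_{t-\tau}\phi\|_{-q,\tau}\ge\|\phi\|_{1/2,t}.
\]
\end{itemize}
Fact (F3) is local hypercontractivity and its reverse form \cite[Theorem 3.1]{BBG}. For the reverse form one joins the two ranges of exponents given there at the exponent $0$. Unbounded $\phi$ are reached by monotone convergence.

Applying (F2) at time $\varepsilon t$ to $H_{t-\varepsilon t}\phi$, and then (F3) with $s=\min\{p,\frac32\}$, gives
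\begin{equation}\label{grad}
|dH_t\phi|^p\le Ct^{-p/2}H_t|\phi|^p\qquad(at\le2).
\end{equation}

\subsection{Characteristics of a weight}

For a weight $w$ let $\sigma=w^{1-p'}$. A family $(S_t)_{t>0}$ of positive operators defines the characteristic $\sup_{x,t}S_tw(x)\,(S_t\sigma(x))^{p-1}$. We write $Q^H_p(w)$, $Q^A_p(w)$ and $\tilde Q_p(w)$ for the characteristics defined, respectively, by
\[
H^a_t,\qquad A_t=\frac1{3t}\int_t^{4t}H^a_s\,ds,\qquad e^{-t\sqrt{\cL}} .
\]
All three are at least $1$, by H\"older's inequality as $t\to0$. The last is the Poisson characteristic. The subordination formula gives $e^{-y\sqrt{\cL}}\ge cA_{y^2}$ on non-negative functions, so
\begin{equation}\label{AP}
Q^A_p(w)\le C\tilde Q_p(w).
\end{equation}
In $\R^n$ the classical characteristic is $[w]_{A_p}=\sup_B\langle w\rangle_B\langle\sigma\rangle_B^{p-1}$, where $B$ runs over Euclidean balls. In every case, if $Q$ is the characteristic of $w$ at the exponent $p$, then $Q'=Q^{p'-1}$ is that of $\sigma$ at the exponent $p'$.

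\section{Probabilistic objects and sparse forms}

\begin{definition}
A \emph{flow} on $(0,t_*]$, where $at_*\le1$, consists of a ratio $q\in(0,1)$, a Borel function $\chi:[0,\infty)\to[-1,1]$, and Markov kernels $J_t,K_t$ preserving $\mu$, with two properties.
\begin{itemize}
\item[(a)] For every smooth compactly supported function or $1$-form $\omega$, the sections $\omega_t=\chi(t\cL)\omega$ satisfy $|\omega_t|\le K_t|\omega|$ and $|\omega_t|\le J_t|H^a_{qt}\omega_{qt}|$.
\item[(b)] For every $t\le t_*$ and $x\in M$, with $t_k=q^kt$, there is a Markov chain $X_0=x,X_1,\dots$ with transition kernels $H_{t_k}J_{t_k}$. There is also a random point $X_\infty$ whose law given $\F_k=\sigma(X_0,\dots,X_k)$ is $H_{t_k}K_{t_k}(X_k,\cdot)$.
\end{itemize}
\end{definition}

\begin{definition}
A flow \emph{controls} $(w,p,Q)$ with constant $C_0\ge1$ if the following holds for all $x$ and $t\le t_*$. The numbers $W=H_tK_tw(x)$ and $\Sigma=H_tK_t\sigma(x)$ are finite, and for every median $m$ of $w$ under $H_tK_t(x,\cdot)$ the number $u=Qm/W$ satisfies
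\begin{gather}
u\ge1/C_0,\qquad W^{1/p}\Sigma^{1/p'}\le C_0Q^{1/p}u^\theta,\label{C1}\\
\|K_tw\|_{2,t}\le C_0u^{3p^*}W,\qquad\|K_t\sigma\|_{2,t}\le C_0u^{3p^*}\Sigma.\label{C2}
\end{gather}
\end{definition}

These conditions do not change when $w$ is multiplied by a constant. To check them we may therefore assume $m=1$, in which case $\Sigma\ge\frac12$.

\begin{definition}
An increasing sequence $(T^j)_{j\ge0}$ of stopping times, with $E_j=\{T^j<\infty\}$, is \emph{sparse} if $\P(E_{j+1}\mid\F_{T^j})\le\frac14$ on $E_j$.
\end{definition}

\section{Main results}

\begin{theorem}[Classical weights]\label{T:euclid}
For all $n\ge1$, $w\in A_p(\R^n)$ and $f\in C_c^\infty(\R^n)$,
\[
\|\vec Rf\|_{L^p(w)}\le C_p\,[w]_{A_p}^{\max\{1,\frac1{p-1}\}}\|f\|_{L^p(w)},
\]
where $C_p$ depends only on $p$.
\end{theorem}

\begin{theorem}[Curvature bounded below]\label{T:manifold}
Let $\Ric_\varphi\ge-a$ and let $Q$ be any one of $Q^H_p(w)$, $Q^A_p(w)$, $\tilde Q_p(w)$. Then for $f\in C_c^\infty(M)$,
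\[
\|\vec R^af\|_{L^p(w)}\le C_p\,Q^{\max\{1,\frac1{p-1}\}}\|f\|_{L^p(w)},
\]
where $C_p$ depends only on $p$.
\end{theorem}

The case $a=0$, $Q=\tilde Q_p(w)$ is the weighted estimate of \cite{DPS}. Unlike that paper, we take $\varphi$ smooth and do not follow the growth of $C_p$ in $p$.

The exponent is optimal in both theorems, already for the Hilbert transform. For $[w]_{A_p}$ see \cite{Bu}, and for $\tilde Q_p$ see \cite{DPW}. On $\R$, the characteristics $Q^H_p$ and $Q^A_p$ are comparable to $[w]_{A_p}$, as one sees by cutting the Gaussian into dyadic annuli.

Both theorems follow from an estimate along a flow.

\begin{theorem}[Estimate along a flow]\label{T:flow}
There is $\varepsilon=\varepsilon(p)\in(0,\frac12)$ with the following property. Let $Q\ge1$, and let a flow control $(w,p,Q)$ and $(\sigma,p',Q')$ with constant $C_0$. Put
\[
\psi(\lambda)=\big(e^{-(2-\varepsilon)\lambda}-e^{-2\lambda}\big)\chi(\lambda)^2 .
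\]
Then for all smooth compactly supported functions $f$ and $1$-forms $g$,
\[
\int_0^{t_*}|\langle d\psi(t\cL)f,g\rangle|\frac{dt}{\sqrt t}\le C(p,q,C_0)\,Q^{\bar p}\,\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.
\]
\end{theorem}

The link with the Riesz vector is the spectral identity, valid in $L^2$,
\begin{equation}\label{rep}
c_\psi\vec R^af=\int_0^\infty d\psi(t\cL)f\,\frac{dt}{\sqrt t},\qquad c_\psi=\int_0^\infty\psi(\lambda)\frac{d\lambda}{\sqrt\lambda}.
\end{equation}
The weighted input to Theorem \ref{T:flow} is the next result, which holds on any filtered probability space.

\begin{theorem}[Mixed estimate for sparse forms]\label{T:sparse}
Let $w>0$ and $\sigma=w^{1-p'}$ be integrable random variables, and let $(T^j)$ be sparse. Denote by $W_j,\Sigma_j$ the conditional expectations of $w,\sigma$, and by $m_j$ a conditional median of $w$, given $\F_{T^j}$. Suppose that on $E_j$
\[
W_j^{1/p}\Sigma_j^{1/p'}\le\Pi,\qquad W_j\le\alpha m_j,\qquad\Sigma_j\le\beta m_j^{1-p'}.
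\]
Then for all $\F_{T^j}$-measurable $h_j,h'_j\ge0$,
\[
\sum_j\E[W_j\Sigma_jh_jh'_j\one_{E_j}]\le C\,\Pi\,(\alpha^{1/p'}+\beta^{1/p})\,\|\sup_jh_j\|_{L^p(\sigma)}\|\sup_jh'_j\|_{L^{p'}(w)}.
\]
\end{theorem}

\section{The weighted estimate for sparse forms}

In this section we prove Theorem \ref{T:sparse}.

On $E_j$, the event $\{w\ge m_j\}\setminus E_{j+1}$ has conditional probability at least $\frac14$. Hence $W_j\le4\alpha\E[w\one_{E_j\setminus E_{j+1}}\mid\F_{T^j}]$. The sets $E_j\setminus E_{j+1}$ are disjoint, so for adapted $z_j\ge0$,
\begin{equation}\label{carleson}
\sum_j\E[W_jz_j\one_{E_j}]\le4\alpha\,\E[w\sup_jz_j].
\end{equation}
The same holds with $\Sigma_j,\beta,\sigma$.

Write $\Pi_j=W_j^{1/p}\Sigma_j^{1/p'}$. Fix $\Pi'=2^{-l}\Pi$, $l\ge0$, and let $G_j=E_j\cap\{\Pi'/2<\Pi_j\le\Pi'\}$. It suffices to prove the estimate with $\Pi'$ in place of $\Pi$ when $h_j,h'_j$ vanish outside $G_j$, and then to sum over $l$.

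Let $\gamma=\min\{1,p'-1\}$, $a_1=1-\gamma(p-1)$ and $a_2=1-\gamma$. Then $a_1,a_2\ge0$, $a_1+a_2<1$, and $W_j\Sigma_j=\Pi_j^{p\gamma}\Sigma_j^{a_1}W_j^{a_2}$. For $j\ge i$, H\"older's inequality and sparseness give
\[
\E[\Sigma_j^{a_1}W_j^{a_2}\one_{E_j}\mid\F_{T^i}]\le4^{-(j-i)(1-a_1-a_2)}\Sigma_i^{a_1}W_i^{a_2}.
\]
Therefore
\begin{equation}\label{tail}
\E\Big[\sum_{j\ge i}W_j\Sigma_j\one_{G_j}\Bigm|\F_{T^i}\Big]\le CW_i\Sigma_i\qquad\text{on }G_i .
\end{equation}

Let $\bar h_j=\max_{i\le j}h_i$ and $d_j=\bar h_j-\bar h_{j-1}$, with $\bar h_{-1}=0$. Define $\bar h'_j,d'_j$ likewise. The increments $d_i,d'_i$ vanish outside $G_i$, and $h_jh'_j\le\sum_{i\le j}(d_i\bar h'_i+\bar h_id'_i)$. By \eqref{tail}, the sparse form is at most
\[
C\sum_i\E[W_i\Sigma_i(d_i\bar h'_i+\bar h_id'_i)].
\]
Since $W_i\Sigma_i=\Pi_i\Sigma_i^{1/p}W_i^{1/p'}$, H\"older's inequality gives
\[
\sum_i\E[W_i\Sigma_id_i\bar h'_i]\le\Pi'\Big(\E\Big[\sigma\sum_id_i^p\Big]\Big)^{1/p}\Big(\sum_i\E[W_i(\bar h'_i)^{p'}\one_{E_i}]\Big)^{1/p'}.
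\]
Now $\sum_id_i^p\le(\sup_jh_j)^p$, and \eqref{carleson} applies to the last factor. This yields the term with $\alpha^{1/p'}$. The other term is symmetric. \qed

\section{Sparse domination along a flow}

In this section we prove Theorem \ref{T:flow}. Constants may also depend on $C_0$ and $q$. We assume that $f$ and $g$ are not identically zero.

Choose $1<r<\min\{p,p'\}$ so close to $1$ that $3p^*/r'\le\theta$. Define $s_1,s\in(1,2)$ by
\[
\frac1{s_1}=\frac1r+\frac1{2r'},\qquad\frac2s=1+\frac1{s_1}.
\]
Let $\varepsilon$ be given by the first inequality of (F3) for this $s$.

\subsection{Reduction to local variances}

For a function or form $\omega$ and $0<\tau\le\varepsilon t$, put
\[
\cV_{t,\tau}(\omega)=H_\tau|H^a_{t-\tau}\omega|^2-|H^a_t\omega|^2\ge0 .
\]
Set $\cV^f_t=\cV_{t,\varepsilon t}(f_t)$ and $\cV^g_t=\cV_{t,\varepsilon t/2}(g_t)$. We claim that
\begin{equation}\label{reduce}
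\sqrt t\,|\langle d\psi(t\cL)f,g\rangle|\le C\int_M(\cV^f_t\cV^g_t)^{1/2}d\mu .
\end{equation}
Let $\tau=\varepsilon t/2$. By (F1), the expression
\[
\mathcal C(\omega,\omega')=H_\tau(\omega\cdot\omega')-H^a_\tau\omega\cdot H^a_\tau\omega'
\]
is, at each point, a positive semidefinite bilinear form on bounded $L^2$ forms. Take $\omega=dH^a_{t-\tau}f_t$ and $\omega'=H^a_{t-\tau}g_t$. Then $\int\mathcal C(\omega,\omega')d\mu=\langle d\psi(t\cL)f,g\rangle$ and $\mathcal C(\omega',\omega')=\cV^g_t$. With $\phi=H^a_{t-2\tau}f_t$, fact (F2) and Jensen's inequality give
\[
\tau\,\mathcal C(\omega,\omega)\le\tau H_\tau|dH_\tau\phi|^2\le C\big(H_{2\tau}\phi^2-(H_{2\tau}\phi)^2\big)\le C\cV^f_t .
\]
The Cauchy-Schwarz inequality proves \eqref{reduce}.

For $\lambda>0$, the function $\Phi_\lambda(y)=y^2-(y-\lambda)_+^2$ is convex and increasing on $[0,\infty)$, and $\Phi_\lambda(y)\le2\lambda y$. Put
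\[
\cD_{t,\lambda}(\omega)=H_t\Phi_\lambda(|\omega|)-\Phi_\lambda(|H^a_t\omega|).
\]
This is non-negative by (F1) and Jensen's inequality.

\begin{lemma}\label{L:var}
At a point where $H_t|\omega|\le\lambda/2$, one has
\[
\cV_{t,\tau}(\omega)\le\big(1+\lambda^{-1}\|\omega\|_{s_1,t}\big)\cD_{t,\lambda}(\omega)\qquad(\tau\le\varepsilon t).
\]
\end{lemma}

\begin{proof}
Let $y_0=H_t|\omega|$ and $\phi=(|\omega|-\lambda)_+$. Since $y_0\le\lambda/2$, for all $y\ge0$ we have
\[
\Phi_\lambda(y)\ge\Phi_\lambda(y_0)+2y_0(y-y_0)+\lambda(y-\lambda)_+ .
\]
Hence $\lambda\|\phi\|_{1,t}\le\cD_{t,\lambda}(\omega)$. Next write $y^2=\Phi_\lambda(y)+(y-\lambda)_+^2$. By (F1) and Jensen's inequality,
\[
\cV_{t,\tau}(\omega)\le\cD_{t,\lambda}(\omega)+\|H_{t-\tau}\phi\|_{2,\tau}^2 .
\]
By (F3) and H\"older's inequality, the last term is at most $\|\phi\|_{s,t}^2\le\|\phi\|_{1,t}\|\omega\|_{s_1,t}$.
\end{proof}

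\subsection{The sparse bound}

Fix $t\le t_*$ and $x$, and run the chain. In this subsection $F,G,w,\sigma$ denote the values of $|f|,|g|,w,\sigma$ at $X_\infty$, and $\E_k=\E[\,\cdot\mid\F_k]$. We shall prove
\begin{equation}\label{goal}
\E\sum_k(\cV^f_{t_k}\cV^g_{t_k})^{1/2}(X_k)\le CQ^{\bar p}\,\E[F^pw]^{1/p}\,\E[G^{p'}\sigma]^{1/p'}.
\end{equation}
This suffices. Indeed, integrate in $x$, using H\"older's inequality and the invariance of $\mu$. Then apply \eqref{reduce} and integrate over $t\in(qt_*,t_*]$ against $dt/t$.

\paragraph{Sorting the times.}
Let $W_k=\E_kw$ and $\Sigma_k=\E_k\sigma$, and let $m_k$ be the smallest conditional median of $w$. Put
\[
\upsilon_k=\max\Big\{1,\ \min\Big\{\frac{Qm_k}{W_k},\frac{Q'm_k^{1-p'}}{\Sigma_k}\Big\}\Big\},\qquad I_i=\{k:2^i\le\upsilon_k<2^{i+1}\}\quad(i\ge0).
\]
Note that $Q^{1/p}=(Q')^{1/p'}$. For $k\in I_i$, condition \eqref{C1} for the two triples gives
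\begin{equation}\label{class}
W_k^{1/p}\Sigma_k^{1/p'}\le C2^{i\theta}Q^{1/p},\quad W_k\le C2^{-i}Qm_k,\quad\Sigma_k\le C2^{-i}Q'm_k^{1-p'}.
\end{equation}
Define
\[
\mathsf A_k=\Sigma_k^{1/r'}\big(\E_k[F^r\sigma^{1-r}]\big)^{1/r},\qquad\mathsf B_k=W_k^{1/r'}\big(\E_k[G^rw^{1-r}]\big)^{1/r}.
\]
These are positive supermartingales, being geometric means of martingales. They dominate $\E_kF$ and $\E_kG$.

By H\"older's inequality, $|f_t|\le(K_t\sigma)^{1/r'}(K_t(|f|^r\sigma^{1-r}))^{1/r}$. The choice of $s_1$ and $r$, together with \eqref{C2} for the two triples, then shows that at the point $X_k$,
\begin{equation}\label{s1}
\|f_{t_k}\|_{s_1,t_k}\le C2^{i\theta}\mathsf A_k\qquad(k\in I_i).
\end{equation}
The same holds for $g$ with $\mathsf B_k$.

\paragraph{Stopping procedure.}
Fix $i$. Let $T^0=\inf I_i$ and
\[
T^{j+1}=\inf\{k\in I_i:\ k>T^j,\ \ \mathsf A_k>8\mathsf A_{T^j}\ \text{ or }\ \mathsf B_k>8\mathsf B_{T^j}\}.
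\]
By the maximal inequality for positive supermartingales, this sequence is sparse.

\paragraph{Domination.}
Work on $E_j$, conditionally on $\F_{T^j}$, with $\lambda=16\mathsf A_{T^j}$. Let $y_k=|H^a_{t_k}f_{t_k}|(X_k)$, so that $y_k\le\E_kF$. Property (a) and Jensen's inequality give
\[
0\le\cD_{t_k,\lambda}(f_{t_k})(X_k)\le\E_k\Phi_\lambda(y_{k+1})-\Phi_\lambda(y_k).
\]
The sum over all $k\ge T^j$ telescopes. Its conditional expectation is therefore at most $2\lambda\E[F\mid\F_{T^j}]\le32\mathsf A_{T^j}^2$.

If $k\in I_i$ and $T^j\le k<T^{j+1}$, then $\E_kF\le\mathsf A_k\le\lambda/2$. Lemma \ref{L:var} and \eqref{s1} thus give
\[
\E\Big[\sum_{k\in I_i\cap[T^j,T^{j+1})}\cV^f_{t_k}(X_k)\Bigm|\F_{T^j}\Big]\le C2^{i\theta}\mathsf A_{T^j}^2 .
\]
The same argument applies to $g$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{dom}
\E\sum_{k\in I_i}(\cV^f_{t_k}\cV^g_{t_k})^{1/2}(X_k)\le C2^{i\theta}\sum_j\E[\mathsf A_{T^j}\mathsf B_{T^j}\one_{E_j}].
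\end{equation}

\paragraph{Summation.}
The variable $(\mathsf A_k/\Sigma_k)^r$ is the conditional expectation of $(F/\sigma)^r$ for the measure $\sigma\,d\P$. Since $r<p$, Doob's inequality gives
\[
\|\sup_k\mathsf A_k/\Sigma_k\|_{L^p(\sigma)}\le C\,\E[F^pw]^{1/p}.
\]
Likewise $\|\sup_k\mathsf B_k/W_k\|_{L^{p'}(w)}\le C\,\E[G^{p'}\sigma]^{1/p'}$. All the stopping times lie in $I_i$, so Theorem \ref{T:sparse} applies with the bounds \eqref{class}. It shows that \eqref{dom} is at most $\E[F^pw]^{1/p}\E[G^{p'}\sigma]^{1/p'}$ times
\[
C2^{2i\theta}Q^{1/p}\big((2^{-i}Q)^{1/p'}+(2^{-i}Q')^{1/p}\big)\le C2^{-i/(2p^*)}Q^{\bar p}.
\]
Summing over $i\ge0$ proves \eqref{goal} and Theorem \ref{T:flow}. \qed

\section{Estimates for the Riesz vector on manifolds}

In this section we prove Theorem \ref{T:manifold}. By \eqref{AP}, we need only consider $Q=Q^H_p(w)$ and $Q=Q^A_p(w)$.

\subsection{The flow}

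In the first case let $U_j=0$ for all $j$. In the second let the $U_j$ be independent and uniform on $[0,1]$. Put $\rho=\sum_{j\ge0}2^{-j}(1+U_j)\in[2,4]$. Let $\varepsilon_1$ be given by the second inequality of (F3) for the exponent $-2p^*$. Take $t_*=\varepsilon_1^2/a$ if $a>0$, and any $t_*$ if $a=0$. With $\ell=t/\varepsilon_1^2$, define
\[
q=\tfrac12,\qquad J_t=\E H_{\ell(1+U_0)-t},\qquad K_t=\E H_{\ell\rho-t},\qquad\chi(\lambda)=\E e^{-\lambda(\rho/\varepsilon_1^2-1)}.
\]
Property (a) follows from (F1). For (b), run the diffusion generated by $\Delta_\varphi$ for the successive times $2^{-j}\ell(1+U_j)$, and let $X_\infty$ be its position at time $\ell\rho$.

We check that this flow controls $(w,p,Q)$; the proof for $(\sigma,p',Q')$ is identical. Fix $x,t$ and assume $m=1$. For $0\le\tau\le\ell$ put $w_\tau=\E H_{\ell\rho-\tau}w$, and define $\sigma_\tau$ likewise. In the second case $\ell\rho-\tau$ lies in $[\ell,4\ell]$ and has density at most $1/\ell$. Since $a\ell\le1$, in both cases
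\begin{equation}\label{wtau}
w_\tau\sigma_\tau^{p-1}\le CQ\qquad\text{on }M.
\end{equation}

Now take $\tau=\varepsilon_1\ell$, so that $t=\varepsilon_1\tau$. The function $\phi=\E H_{\ell(\rho-2)}\one_{\{w\le1\}}$ satisfies $0\le\phi\le1$, $H_{2\ell}\phi(x)\ge\frac12$ and $\sigma_\tau\ge H_{2\ell-\tau}\phi$. By (F3),
\[
\|\sigma_\tau\|_{-2p^*,\tau}\ge\|\phi\|_{1/2,2\ell}\ge\tfrac14 .
\]
Together with Jensen's inequality and \eqref{wtau}, this gives
\[
W\le\|w_t\|_{2,t}\le\|w_\tau\|_{2,\tau}\le CQ=CuW .
\]
Hence $u\ge c$, and \eqref{C1} follows from \eqref{wtau}. We also have the first half of \eqref{C2}, because $K_tw=w_t$.

Next, $W=\|w_\tau\|_{1,\tau}\le\|w_\tau\|_{1/2,\tau}^{1/3}\|w_\tau\|_{2,\tau}^{2/3}$. A second use of (F3) yields
\[
\|w_t\|_{-2p^*,t}\ge\|w_\tau\|_{1/2,\tau}\ge cQu^{-3}.
\]
By \eqref{wtau}, $\|\sigma_t\|_{2,t}\le Cu^{3(p'-1)}$. As $\Sigma\ge\frac12$, this completes \eqref{C2}.

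Here $c_\psi$ is a positive number depending only on $p$ and on which of the two cases we are in. If $a=0$, let $t_*\to\infty$ in Theorem \ref{T:flow}. Identity \eqref{rep} and duality finish the proof.

\subsection{Large times in negative curvature}

Let $a>0$. It remains to bound the part $t>t_*$ of \eqref{rep}. The function $\psi$ is the Laplace transform of a signed measure $\nu$ on $[1,\infty)$ of total variation at most $2$. That part therefore equals
\[
d\int_{t_*}^\infty b(s)H^a_sf\,ds,\qquad b(s)=s^{-1/2}\int_{[1,s/t_*]}y^{-1/2}d\nu(y),\qquad|b(s)|\le2s^{-1/2}.
\]
Put $\tau=t_*/4$ and $\ell_j=2^j\tau$. The expression above is
\[
\sum_{j\ge0}e^{-a\tau}dH_\tau F_j,\qquad F_j=\int_{3\ell_j}^{6\ell_j}b(s+\tau)H^a_sf\,ds .
\]
By \eqref{grad}, $\|dH_\tau F_j\|_{L^p(w)}\le C\tau^{-1/2}\|F_j\|_{L^p(H_\tau w)}$.

In the first case, for $s\in[3\ell_j,6\ell_j]$, write $H^a_s=S'S$ with $S=H^a_{(s+\tau)/2}$ and $S'=H^a_{(s-\tau)/2}$. In the second case take $S=A_{\ell_j}$ and $S'=(2\ell_j)^{-1}\int_{\ell_j}^{3\ell_j}H^a_s\,ds$, so that $\int_{3\ell_j}^{6\ell_j}H^a_s\,ds\le6\ell_jS'S$. In both cases $S,S'$ are symmetric and
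\[
S'1\le1,\qquad S1\le e^{-a\ell_j},\qquad S'H_\tau\le CS,\qquad Sw\,(S\sigma)^{p-1}\le Q .
\]
Two applications of H\"older's inequality give
\begin{align*}
\int(S'S|f|)^pH_\tau w\,d\mu&\le C\int(S|f|)^p\,Sw\,d\mu\\
&\le C\int S(|f|^pw)\,(S\sigma)^{p-1}Sw\,d\mu\le CQe^{-a\ell_j}\|f\|^p_{L^p(w)}.
\end{align*}
Thus $\|dH_\tau F_j\|_{L^p(w)}\le C2^{j/2}e^{-c2^j}Q^{1/p}\|f\|_{L^p(w)}$. This is summable in $j$, and $Q^{1/p}\le Q^{\bar p}$. Theorem \ref{T:manifold} is proved. \qed

\section{Estimates for the Riesz vector with classical weights}\label{S:euclid}

In this section we prove Theorem \ref{T:euclid}. Now $M=\R^n$, $a=0$ and $Q=[w]_{A_p}$. If $\{w\le1\}$ has density at least $\eta$ in a ball $B$, then $\langle\sigma\rangle_B\ge\eta$, and so
\begin{equation}\label{dens}
\langle w\rangle_B\le Q\eta^{1-p}.
\end{equation}
The next lemma strengthens \eqref{dens} by a large factor on spherical caps. It carries all the geometry of the proof.

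\subsection{The mass of a spherical cap}

\begin{lemma}\label{L:cap}
Let $B$ be a ball centred at $0$ in which $\{w\le1\}$ has density at least $\eta>0$. Then for every unit vector $v$,
\[
\Big\langle w(y)\exp\Big(c\,n\frac{(y\cdot v)^2}{|y|^2}\Big)\Big\rangle_B\le CQ\eta^{-C}.
\]
\end{lemma}

\begin{proof}
We may take $B$ to be the unit ball. Let $\xi$ be uniform on the unit sphere and put $\mathsf a(\tau)=\P(\xi\cdot v>\tau)$. For $0<\tau^2\le\frac12$ and $y\in B$, convexity in $|y|$ shows that
\begin{equation}\label{sector}
y\cdot\xi>\tau|y|\quad\Longrightarrow\quad|y-\tau\xi|^2\le1-\tau^2 .
\end{equation}
Comparing volumes gives $\mathsf a(\tau)\le(1-\tau^2)^{n/2}\le e^{-n\tau^2/2}$. In the other direction,
\begin{equation}\label{lower}
\mathsf a(\tau)\ge\frac c{\tau\sqrt n}(1-\tau^2)^{n/2}\qquad(n^{-1/2}\le\tau\le\tfrac1{64}).
\end{equation}
To see this, integrate the density $c_n(1-z^2)^{(n-3)/2}$ of $\xi\cdot v$, where $c_n\ge c\sqrt n$, over $[\tau,\tau+1/(n\tau)]$.

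Let $\gamma=1/(64p)$ and $\Gamma_s=\{y\in B:\sqrt n\,y\cdot v>s|y|\}$. We claim that
\begin{equation}\label{capmass}
w(\Gamma_s)\le2Qe^{-\gamma^2s^2/8}|B|\qquad\text{if }s^2\ge C\log(e/\eta).
\end{equation}
The lemma follows by integrating \eqref{capmass} in $s$, for $v$ and $-v$, and using \eqref{dens} for the smaller values of $s$.

To prove the claim we cover $\Gamma_s$ by random smaller balls in which $\{w\le1\}$ still has substantial density. We may assume $s\le\sqrt n$, since otherwise $\Gamma_s$ is empty. Put
\[
S=\gamma s,\qquad\tau=S/\sqrt n\le\gamma,\qquad h=2\gamma\tau,\qquad\rho^2=1-\tau^2+10\gamma\tau^2 .
\]
Let $B_\xi$ be the ball of centre $\tau\xi+hv$ and radius $\rho$. By the assumption on $s$, we may take $S$ larger than any given constant depending on $p$, and $\eta\ge4e^{-\gamma S^2}$.

First we estimate the density. The set $E=\{y\in B:w(y)\le1,\ |y\cdot v|\le\tau\}$ satisfies
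\[
|E|\ge(\eta-2e^{-S^2/2})|B|\ge2e^{-\gamma S^2}|B| .
\]
If $y\in E$ and $y\cdot\xi>\tau|y|$, then by \eqref{sector}
\[
|y-\tau\xi-hv|^2\le1-\tau^2+4h\tau+h^2\le\rho^2 .
\]
Also $(1-\tau^2)^{n/2}\rho^{-n}\ge e^{-6\gamma S^2}$. With \eqref{lower}, this gives
\[
\E\frac{|E\cap B_\xi|}{|B_\xi|}\ge\mathsf a(\tau)\rho^{-n}\frac{|E|}{|B|}\ge2\eta_0,\qquad\eta_0=e^{-8\gamma S^2}.
\]
Call $\xi$ good if $|E\cap B_\xi|\ge\eta_0|B_\xi|$. Then $\xi$ is good with probability at least $\eta_0$.

Next we check the covering. If $y\in\Gamma_s$, then $h\,y\cdot v>2\tau^2|y|$. If in addition $y\cdot\xi\ge-\tau|y|$, then
\[
|y-\tau\xi-hv|^2\le|y|^2-2\tau^2|y|+(1+2\gamma)^2\tau^2\le\rho^2 .
\]
So $\P(y\notin B_\xi)\le e^{-S^2/2}\le\eta_0/2$. Each $y\in\Gamma_s$ thus lies in a good ball with probability at least $\eta_0/2$. By Fubini's theorem and \eqref{dens},
\[
\tfrac12\eta_0\,w(\Gamma_s)\le\E[\one_{\{\xi\text{ good}\}}w(B_\xi)]\le Q\eta_0^{1-p}\rho^n|B| .
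\]
Since $\eta_0^{-p}=e^{S^2/8}$ and $\rho^n\le e^{-S^2/4}$, we obtain \eqref{capmass}.
\end{proof}

\subsection{Smoothed ball averages}

Let $Y$ have density $\kappa(y)$ proportional to $\exp(-bn(|y|^2-1)_+)$, where $b=b(p)\ge p^*+1$ is fixed below. We can write $Y=RY'$, with $Y'$ uniform in the unit ball and $R\ge1$ independent of $Y'$. The variable $T=n(R^2-1)$ has density proportional to $(1+T/n)^{n/2}e^{-bT}$, and hence at most $be^{-(b-1/2)T}$. Consequently
\begin{equation}\label{Tmom}
\E e^{(b-1)T/2}\le2,\qquad R^n\le e^{T/2}.
\end{equation}
Put
\[
w^0(z)=\E w(z+Y),\qquad\sigma^0(z)=\E\sigma(z+Y),\qquad\eta(z)=\P(w(z+Y)\le1).
\]

\begin{lemma}\label{L:smooth}
If $b$ is large enough, there is $C_1=C_1(p)\ge1$ such that for all $z$ and all unit vectors $v$,
\begin{gather}
w^0(z)\,\sigma^0(z)^{p-1}\le2^pQ,\label{prod}\\
\E\big[e^{cn(Y\cdot v)^2}w(z+Y)\big]\le C_1Q\,\eta(z)^{-C_1}.\label{expo}
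\end{gather}
\end{lemma}

\begin{proof}
Take $z=0$, write $\eta=\eta(0)$, and let $B_R=B(0,R)$. For $R,R'\ge1$, comparison with the larger of the two balls gives
\[
\langle w\rangle_{B_R}\langle\sigma\rangle_{B_{R'}}^{p-1}\le QR^{n(p-1)}(R')^n .
\]
Take the $(p-1)$-th root and average in $R'$. Then raise to the power $p-1$ and average in $R$. By \eqref{Tmom} we get \eqref{prod}.

Let $T_0=\log(4/\eta)$, so that $\P(T>T_0)\le\eta/2$. Since $\kappa\le1/|B_1|$, the set $\{w\le1\}$ has measure at least $\eta|B_1|/2$ in the ball of radius $(1+T_0/n)^{1/2}$. Given $T$, it therefore has density at least $\frac\eta2e^{-(T+T_0)/2}$ in the ball of radius $R_1=(1+(T+T_0)/n)^{1/2}$. For $|y|\le R$ we have
\[
n(y\cdot v)^2\le n(y\cdot v)^2/|y|^2+T .
\]
Lemma \ref{L:cap} on $B_{R_1}\supset B_R$ now gives
\[
\langle e^{cn(y\cdot v)^2}w\rangle_{B_R}\le C'Q\eta^{-C'}e^{C'T},
\]
with $C'$ independent of $b$. Choose $b\ge2C'+1$ and average in $R$.
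\end{proof}

We fix $b$ so that Lemma \ref{L:smooth} holds for both exponents $p$ and $p'$.

\begin{lemma}\label{L:lip}
Let $D=\log(e/\eta)$ and $U=\log(Q/w^0)+(1+C_1)D$. Then $U\ge D\ge1$, and $\sqrt D$ and $\sqrt U$ are $C\sqrt n$-Lipschitz on $\R^n$.
\end{lemma}

\begin{proof}
We have $|\partial_v\kappa(y)|\le2bn|y\cdot v|\kappa(y)$. Let $\phi$ be $w$ or $\one_{\{w\le1\}}$, and let $\phi^0(z)=\E\phi(z+Y)$. Differentiation under the integral is allowed, because $w(B_R)$ grows polynomially. Jensen's inequality for the probability measure proportional to $\phi(z+y)\kappa(y)dy$ gives
\[
|\partial_v\log\phi^0(z)|^2\le Cn\log\frac{\E[e^{cn(Y\cdot v)^2}\phi(z+Y)]}{\phi^0(z)}.
\]
For the indicator, bound the numerator by \eqref{expo} applied to the weight $1$. This gives $|\nabla D|^2\le CnD$. For $\phi=w$, \eqref{expo} shows that the logarithm, which is non-negative, is at most $U-D$. Hence $U\ge D$ and $|\nabla U|^2\le CnU$.
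\end{proof}

\subsection{The flow}

Let $Y_j$ be copies of $Y$ and let $G_j$ be standard Gaussian vectors, all independent. For $\delta\in(0,\frac12]$, to be chosen, put
\[
Z=Y_0+\sum_{j\ge1}\delta^j\Big(\frac{\delta G_j}{\sqrt n}+Y_j\Big),\qquad V=\frac{\delta G_0}{\sqrt n}+Z-Y_0 .
\]
Let $q=\delta^2$ and $r=\sqrt{2nt}/\delta$. Then $H_t$ is convolution with the law of $r\delta G_0/\sqrt n$. Let $J_t$ and $K_t$ be convolution with the laws of $rY_0$ and $rZ$. Then $K_t=J_tH_{qt}K_{qt}$. By rotation invariance, $K_t=\chi(t\cL)$ with
\[
\chi(\lambda)=\E\cos\big(\sqrt{2n\lambda}\,Z\cdot v/\delta\big)\ge1-\lambda\,\E|Z|^2/\delta^2\ge1-C\lambda/\delta^2 .
\]
This is a flow for every $t_*$, with $X_\infty$ the limit of the random walk $X_k$. Moreover $c_\psi$ is bounded below in terms of $p$ and $\delta$. By Theorem \ref{T:flow} and \eqref{rep}, it remains to show that for small $\delta=\delta(p)$ the flow controls $(w,p,Q)$ with $C_0=C_0(p)$. The same proof applies to $(\sigma,p',Q')$.

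\paragraph{Concentration.}
For every $\sqrt n$-Lipschitz function $\phi$,
\begin{equation}\label{conc}
\E\exp\Big(\frac{(\phi(V)-\E\phi(V))^2}{C\delta^2}\Big)\le2 .
\end{equation}
Indeed, the centred variables $\phi(G_0/\sqrt n)$ and $\phi(Y/|Y|)$ have bounded subgaussian norm, by Gaussian and spherical concentration \cite{Led}. The same is true of $\phi(Y)$, because
\[
|\phi(Y)-\phi(Y/|Y|)|\le\sqrt n(R-1)+\sqrt n(1-|Y'|)\le\sqrt T+\sqrt{-n\log|Y'|},
\]
and $-n\log|Y'|$ is a standard exponential variable. Now reveal the summands of $V$ one at a time and apply the triangle inequality to the resulting martingale differences. The coefficients of the summands add up to at most $C\delta$, which proves \eqref{conc}.

\paragraph{Control.}
The classical characteristic is invariant under translations and dilations, so assume $x=0$, $r=1$ and $m=1$. Then
\[
W=\E w^0(V),\qquad\Sigma=\E\sigma^0(V)\ge\tfrac12,\qquad\E\eta(V)\ge\tfrac12 .
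\]
By Jensen's inequality, $\|K_tw\|_{2,t}\le\|w^0(V)\|_2$, and likewise for $\sigma$. Write
\[
\sqrt{D(V)}=\sqrt{D_0}+\zeta',\qquad\sqrt{U(V)}=\sqrt{U_0}+\zeta,
\]
where $D_0,U_0$ are constants and $\zeta,\zeta'$ have mean zero. By Lemma \ref{L:lip} and \eqref{conc}, for any prescribed $N=N(p)\ge1$ we can choose $\delta$ so that $\E e^{N\zeta^2}\le2$ and $\E e^{N(\zeta')^2}\le2$.

Since $D(V)\ge D_0/2-(\zeta')^2$, we have $\frac12\le\E e^{1-D(V)}\le2e^{1-D_0/2}$. Thus $D_0\le C$ and $D(V)\le C+2(\zeta')^2$. With $\gamma=\theta/3$, we also have
\[
(1-\gamma)U_0-\zeta^2/\gamma\le U(V)\le(1+\gamma)U_0+2\zeta^2/\gamma .
\]
By definition $w^0=Qe^{-U+(1+C_1)D}$, and by \eqref{prod}, $(\sigma^0)^{p-1}\le2^pe^U$. For $N$ large it follows that
\begin{equation}\label{final}
\|w^0(V)\|_2\le CQe^{-(1-\gamma)U_0},\qquad\|\sigma^0(V)\|_2^{p-1}\le Ce^{(1+\gamma)U_0}.
\end{equation}

The first bound shows that $u=Q/W\ge ce^{(1-\gamma)U_0}\ge c$ and that $\|w^0(V)\|_2\le CuW$. Since $(1+\gamma)/(1-\gamma)\le1+\theta$, the second bound then gives
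\[
\Sigma^{p-1}\le\|\sigma^0(V)\|_2^{p-1}\le Cu^{1+\theta}.
\]
Therefore $W\Sigma^{p-1}\le CQu^\theta$, which implies \eqref{C1}. As $\Sigma\ge\frac12$, we also have \eqref{C2}. Theorem \ref{T:euclid} is proved. \qed

\section{Examples}

\begin{itemize}
\item[(1)] (Euclidean space) The weight $|x|^\alpha$ belongs to $A_2(\R^n)$ for $|\alpha|<n$, whereas its Poisson $A_2$ characteristic is infinite for $|\alpha|\ge1$; see \cite{DPW}. Theorem \ref{T:euclid} covers the full range.
\item[(2)] (Gauss space) Take $\Delta_\varphi=\Delta-x\cdot\nabla$, $a=0$ and $w(x)=e^{y\cdot x}$ with $y\ne0$. Mehler's formula gives $Q^H_p(w)=e^{p'|y|^2/2}$, so Theorem \ref{T:manifold} applies. The Poisson characteristic is infinite: keep the times $[\frac12,1]$ for $w$ and $[2,3]$ for $\sigma$ in the subordination formula, and let $y\cdot x\to\infty$.
\item[(3)] (Hyperbolic space) On $\mathbb H^n$ take $\varphi=0$ and $a=n-1$. Theorem \ref{T:manifold} bounds $d(n-1-\Delta)^{-1/2}$ on $L^p(w)$ with a constant independent of $n$. The weighted theorem of \cite{DPS} does not apply here.
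\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{Ba} D. Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee, Lecture Notes in Math. 1247 (1987).
\bibitem{BBG} D. Bakry, F. Bolley, I. Gentil, Dimension dependent hypercontractivity for Gaussian kernels, Probab. Theory Related Fields 154 (2012); arXiv:1003.5072.
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BO} R. Ba\~nuelos, A. Os\k{e}kowski, Sharp martingale inequalities and applications to Riesz transforms on manifolds, Lie groups and Gauss space, J. Funct. Anal. 269 (2015).
\bibitem{Bu} S. Buckley, Estimates for operator norms on weighted spaces and reverse Jensen inequalities, Trans. Amer. Math. Soc. 340 (1993).
\bibitem{CD} A. Carbonaro, O. Dragi\v cevi\'c, Bellman function and linear dimension-free estimates in a theorem of Bakry, J. Funct. Anal. 265 (2013).
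\bibitem{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.
\bibitem{Da} K. Dahmani, Sharp dimension free bound for the Bakry-Riesz vector, arXiv:1611.07696.
\bibitem{DKP} K. Domelevo, C. Kriegler, S. Petermichl, $H^\infty$ calculus for submarkovian semigroups on weighted $L^2$ spaces, Math. Ann. 381 (2021).
\bibitem{DPS} K. Domelevo, S. Petermichl, K. A. \v Skreb, Continuous sparse domination and dimensionless weighted estimates for the Bakry Riesz vector, arXiv:2211.10762.
\bibitem{DPW} K. Domelevo, S. Petermichl, J. Wittwer, A linear dimensionless bound for the weighted Riesz vector, arXiv:1501.07880.
\bibitem{Ha} R. Hamilton, A matrix Harnack estimate for the heat equation, Comm. Anal. Geom. 1 (1993).
\bibitem{Hy} T. Hyt\"onen, The sharp weighted bound for general Calder\'on-Zygmund operators, Ann. of Math. 175 (2012).
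\bibitem{HL} T. Hyt\"onen, M. Lacey, The $A_p$--$A_\infty$ inequality for general Calder\'on-Zygmund operators, Indiana Univ. Math. J. 61 (2012).
\bibitem{HP} T. Hyt\"onen, C. P\'erez, Sharp weighted bounds involving $A_\infty$, Anal. PDE 6 (2013).
\bibitem{La} M. Lacey, An elementary proof of the $A_2$ bound, Israel J. Math. 217 (2017).
\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.
\bibitem{Le} A. Lerner, A simple proof of the $A_2$ conjecture, Int. Math. Res. Not. (2013).
\bibitem{Li} X.-D. Li, Martingale transforms and $L^p$-norm estimates of Riesz transforms on complete Riemannian manifolds, Probab. Theory Related Fields 141 (2008).
\bibitem{OSS} Y. Ouyang, D. Spector, C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$, arXiv:2608.18068.
\bibitem{Pe} S. Petermichl, The sharp weighted bound for the Riesz transforms, Proc. Amer. Math. Soc. 136 (2008).
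\bibitem{PV} S. Petermichl, A. Volberg, Heating of the Ahlfors-Beurling operator: weakly quasiregular maps on the plane are quasiregular, Duke Math. J. 112 (2002).
\bibitem{SZ} L. Slavin, P. Zatitskii, Dimension-free estimates for semigroup BMO and $A_p$, arXiv:1908.02602.
\bibitem{St} E. M. Stein, Some results in harmonic analysis in $\R^n$, for $n\to\infty$, Bull. Amer. Math. Soc. 9 (1983).
\end{thebibliography}

\end{document}
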